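# A short proof of the phase-boundary theorems for the heat equation with hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apushkinskaya, Tikhomirov and Uraltseva proved that the one-dimensional heat equation with relay hysteresis is locally solvable for transversal data. They showed that the phase boundary is Hölder continuous with exponent 1/2, and Lipschitz for $W^2_\infty$ data. We derive all of this from one contraction inequality, which also gives the sharp Hölder exponent and $W^{2,1}_\infty$ regularity for $W^2_\infty$ data. We prove their theorem on non-transversal data by comparison with one quadratic polynomial.

## 1. The problem and the theorems

Fix $\alpha<\beta$, let $Q_T=(0,1)\times(0,T)$, and consider

$$
u_t-u_{xx}=H[u]\ \text{ in }Q_T,\qquad u_x(0,t)=u_x(1,t)=0,\qquad u(\cdot,0)=\varphi. \tag{1}
$$

Throughout, $3<q<\infty$, $\varphi\in W^{2-2/q}_q(0,1)$ and $\varphi'(0)=\varphi'(1)=0$. An initial phase $H_0:[0,1]\to\{\pm1\}$ is given, with $H_0=1$ where $\varphi\le\alpha$ and $H_0=-1$ where $\varphi\ge\beta$.

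For continuous $v$ with $v(\cdot,0)=\varphi$, the relay $H[v](x,\cdot)$ starts at $H_0(x)$. It equals $1$ whenever $v(x,t)\le\alpha$, equals $-1$ whenever $v(x,t)\ge\beta$, and keeps its value while $\alpha<v(x,t)<\beta$.

We write $v(t)=v(\cdot,t)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are taken on $(0,1)$, and $\|\cdot\|$ is the supremum norm on $\overline{Q_T}$.

### Transversal data

The data are *transversal* if there are points $0<b_1<\dots<b_n<1$ such that:

- $H_0$ is constant on each component of $[0,1]\setminus\{b_1,\dots,b_n\}$ and changes sign across each $b_i$;
- $\varphi(b_i)\in\{\alpha,\beta\}$ and $\varphi'(b_i)\neq0$ for each $i$.

Put $m=\frac14\min_i|\varphi'(b_i)|$.

**Theorem 1.** *For transversal data there is $T\in(0,1]$ with the following properties.*

*(a) Problem (1) has exactly one solution $u\in W^{2,1}_q(Q_T)$. Its phases are separated by $n$ disjoint monotone curves $x=s_i(t)$, with $s_i(0)=b_i$.*

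*(b) Suppose that $|\varphi'(x)-\varphi'(y)|\le K|x-y|^\gamma$ on $[0,1]$, where $0<\gamma\le1$. Then for all $t,t'\in[0,T]$ and all $i$,*

$$
\max\big\{\|u(t)-u(t')\|_\infty,\ m|s_i(t)-s_i(t')|\big\}\le(2+8K)\,|t-t'|^{(1+\gamma)/2}. \tag{2}
$$

*(c) The $s_i$ are Hölder continuous with exponent $1-\frac{3}{2q}>\frac12$. If $\varphi\in W^2_\infty(0,1)$, they are Lipschitz and $u\in W^{2,1}_\infty(Q_T)$.*

### Non-transversal data

Suppose instead that $\varphi(x_0)=\beta$, while $\varphi<\beta$ and $H_0=1$ on $\overline I\setminus\{x_0\}$, for an open interval $I\subset(0,1)$ containing $x_0$. The case of the threshold $\alpha$ is symmetric.

Let $u\in W^{2,1}_q(Q_T)$ solve (1). By continuity, after shrinking $I$ and $T$ if necessary,

$$
u>\alpha\ \text{ in }I\times(0,T),\qquad u<\beta\ \text{ on }\partial I\times(0,T). \tag{3}
$$

For $x\in I$, let $r(x)$ be the first $t\in[0,T)$ with $u(x,t)\ge\beta$. Put $r(x)=T$ if there is no such $t$.

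**Theorem 2.** *Suppose that $r<T$ on an interval $(a,b)\subset I$. Then there is $t_0$ such that, for every $y\in(a,b)$,*

$$
\limsup_{x\to y-}r(x)=\limsup_{x\to y+}r(x)=t_0,\qquad u(y,t_0)=\beta .
$$

*In particular, if $r$ is continuous on $(a,b)$, it is constant there.*

## 2. Previous results and what is new

Gurevich, Shamin and Tikhomirov [2] proved existence for transversal data, with Hölder interfaces of every exponent below $1-3/q$. Gurevich and Tikhomirov [3] proved uniqueness. Apushkinskaya and Uraltseva [6] obtained local $W^{2,1}_\infty$ estimates that depend on the distance to the vertical parts of the phase boundary.

The strongest interface results and simplest proofs known to me are those of Apushkinskaya, Tikhomirov and Uraltseva [1]. Theorem 1 contains their Theorems 2.1, 3.1 and 4.1, and Theorem 2 is their Theorem 5.1. The proofs compare as follows.

| Statement | Proof in [1] | Proof here |
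|---|---|---|
| Existence | Hölder and continuity estimates for level curves and their monotone envelopes, Arzelà–Ascoli, Schauder's theorem on a product of sets of curves | The contraction inequality (7) |
| Lipschitz interface | Initial-time estimate, $L^q$ bounds for difference quotients, interior hypoelliptic estimates, one-sided energy estimates | The same inequality, applied to $u$ and its time delay |
| Non-transversal data | Strong maximum principle, Hopf's lemma, Sobolev gluing, separate arguments for three assertions | Weak maximum principle and one explicit barrier |

**Credit.** Describing the relay by a moving point comes from [2]. Inequality (7) is essentially the estimate that [3] applies to two solutions to prove uniqueness; it is proved in full below. The existence proofs in [1, 2, 4, 5] use Schauder's theorem instead. As noted in [4, §3.3], the $L^q$ estimates used there give no contraction. The observation that $u\le\beta$ in Theorem 2, so that $u_x=0$ at switching points, is from [1]. Comparing a solution with its time translate, and touching a graph by a parabola, are classical devices.

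**What is new.** One inequality yields existence and every regularity assertion of Theorem 1, and one barrier yields all of Theorem 2. The proof also improves on [1] in three ways:

- the exponent $1/2$ becomes the sharp exponent $1-\frac3{2q}$;
- the Lipschitz constant is explicit;
- for $W^2_\infty$ data, $u_t$ and $u_{xx}$ are bounded in all of $Q_T$.

No result from the literature on hysteresis is used.

## 3. Standard facts about the linear heat equation

Extend functions on $[0,1]$ evenly and 2-periodically. The Neumann heat semigroup is then $S_tg=\Gamma_t*g$, where $\Gamma_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. For $0<t\le1$,

$$
\|S_tg\|_\infty\le\|g\|_\infty,\qquad
\|(S_tg)_x\|_\infty\le t^{-1/2}\|g\|_\infty,\qquad
\|S_tg\|_\infty\le2t^{-1/2}\|g\|_1. \tag{4}
$$

The first two bounds follow from $\int\Gamma_t=1$ and $\int|\Gamma_t'|=(\pi t)^{-1/2}$. The third holds because the kernel of $S_t$ on $[0,1]$ is

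$$
0\le1+2\sum_{k\ge1}e^{-\pi^2k^2t}\cos(k\pi x)\cos(k\pi y)\le1+(\pi t)^{-1/2}.
$$

We also use two textbook facts.

**Linear theory** ([7, Ch. IV, §9 and Ch. II, Lemma 3.3]). For bounded measurable $f$, problem (1) with $f$ in place of $H[u]$ has exactly one solution in $W^{2,1}_q(Q_T)$. It is given by Duhamel's formula

$$
V[f](t)=S_t\varphi+\int_0^tS_{t-\tau}f(\tau)\,d\tau .
$$

Since $q>3$, this solution and its $x$-derivative are continuous on $\overline{Q_T}$. By Sobolev embedding, $\varphi'$ is Hölder continuous with exponent $1-3/q$.

**Weak maximum principle.** Let $D$ be a bounded open subset of $\{t<T\}$. Let $z\in C(\overline D)$, and suppose that $z_t-z_{xx}$ is a nonnegative constant in $D$, so that $z$ is smooth there. If $z\ge0$ on $\partial D\cap\{t<T\}$, then $z\ge0$ on $\overline D$. Indeed, for $\varepsilon>0$ the function $z+\varepsilon/(T-t)$ cannot have a minimum inside $D$.

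## 4. Proof of Theorem 1

### Step 1. The relay on functions close to $\varphi$

Choose disjoint closed intervals $J_i\subset(0,1)$, centred at $b_i$, on which $|\varphi'|\ge2m$ and $|\varphi-\varphi(b_i)|<(\beta-\alpha)/2$.

The set $F=[0,1]\setminus\bigcup_i\operatorname{int}J_i$ consists of finitely many compact intervals, and $H_0$ is constant on each. Hence there is $0<\delta\le\min\{m,(\beta-\alpha)/2\}$ such that

$$
\varphi<\beta-\delta\ \text{ on }F\cap\{H_0=1\},\qquad
\varphi>\alpha+\delta\ \text{ on }F\cap\{H_0=-1\}. \tag{5}
$$

The extension of $\varphi$ is $C^1$, so $S_t\varphi\to\varphi$ in $C^1$ as $t\to0$. Fix $T\in(0,1]$ such that

$$
16n\sqrt T\le m,\qquad \|S_t\varphi-\varphi\|_{C^1}+2\sqrt t\le\delta\quad(0\le t\le T). \tag{6}
$$

Let $X$ be the set of $v\in C(\overline{Q_T})$ such that $v(0)=\varphi$ and, for every $t$, the function $v(t)-\varphi$ is $\delta$-Lipschitz and bounded in absolute value by $\delta$. This is a nonempty closed subset of $C(\overline{Q_T})$.

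**Lemma.** *For $v\in X$, the step function $H[v](t)$ is obtained from $H_0$ by moving each jump $b_i$ to a point $s_i[v](t)\in J_i$. This point is monotone in $t$ and starts at $b_i$. For $v,\tilde v\in X$,*

$$
m\,|s_i[v](t)-s_i[\tilde v](t)|\le\|v-\tilde v\| .
$$

*Proof.* By (5), no relay in $F$ switches.

On $J_i$, the symmetries $x\mapsto1-x$ and $(v,H)\mapsto(\alpha+\beta-v,-H)$ let us assume that $\varphi(b_i)=\alpha$ and $\varphi'\ge2m$. Then $v<\beta$ on $J_i\times[0,T]$, and on $J_i$ we have $H_0=1$ exactly where $\varphi\le\alpha$. So for $x\in J_i$,

$$
H[v](x,t)=1\iff M(x,t):=\min_{0\le\tau\le t}v(x,\tau)\le\alpha .
$$

The function $M$ is continuous; in particular, $H[v]$ is measurable.

Each function $v(x,\tau)-mx$ is nondecreasing in $x\in J_i$, hence so is $M(x,t)-mx$. Also $M(b_i,t)\le\alpha$, while $M>\alpha$ at the right endpoint of $J_i$ by (5). Thus $M(\cdot,t)=\alpha$ at exactly one point $s=s_i[v](t)$, and this is the jump of $H[v](t)$. It equals $b_i$ at $t=0$. It is nondecreasing in $t$ because $M$ is nonincreasing in $t$.

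Let $\tilde M$ and $\tilde s$ correspond to $\tilde v$. Since $M(s,t)=\alpha=\tilde M(\tilde s,t)$,

$$
m|s-\tilde s|\le|M(s,t)-M(\tilde s,t)|=|\tilde M(\tilde s,t)-M(\tilde s,t)|\le\|v-\tilde v\|.\qquad\square
$$

### Step 2. Existence and uniqueness

The lemma gives $\|H[v](\tau)-H[\tilde v](\tau)\|_1\le\frac{2n}m\|v-\tilde v\|$. By (4) and (6), for $v,\tilde v\in X$ and $t\le T$,

$$
\int_0^t\big\|S_{t-\tau}\big(H[v](\tau)-H[\tilde v](\tau)\big)\big\|_\infty\,d\tau
\le\frac{8n\sqrt T}{m}\|v-\tilde v\|\le\frac12\|v-\tilde v\|. \tag{7}
$$

If $|f|\le1$, then by (4) the integral term of $V[f](t)$ and its $x$-derivative are both bounded by $2\sqrt t$. Hence $V[f]\in X$ by (6).

Therefore $v\mapsto V[H[v]]$ maps $X$ into itself, and by (7) it is a contraction. Its fixed point $u$ belongs to $W^{2,1}_q(Q_T)$ and solves (1). Conversely, every solution $v$ of (1) satisfies $v=V[H[v]]$, so it lies in $X$ and equals $u$. With $s_i=s_i[u]$, this proves (a).

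### Step 3. Regularity

Put $\theta=(1+\gamma)/2$. The derivative of the extension of $\varphi$ has $\gamma$-Hölder constant at most $2K$. Since $\Gamma_t$ has mean zero and variance $2t$,

$$
|S_t\varphi(x)-\varphi(x)|
=\Big|\int\Gamma_t(y)\big(\varphi(x+y)-\varphi(x)-y\varphi'(x)\big)\,dy\Big|
\le2K\int\Gamma_t(y)|y|^{2\theta}dy\le4Kt^\theta .
$$

As $|H[u]|=1$ and $t\le t^\theta$, it follows that

$$
\|u(t)-\varphi\|_\infty\le(1+4K)t^\theta. \tag{8}
$$

Fix $h\in(0,T]$ and delay the solution by $h$:

$$
u^h(t)=\varphi\quad(t\le h),\qquad u^h(t)=u(t-h)\quad(t\ge h).
$$

Then $u^h\in X$. No relay switches while its input is constant, so for $t\ge h$,

$$
H[u^h](t)=H[u](t-h),\qquad s_i[u^h](t)=s_i(t-h).
$$

Subtracting the Duhamel formulas for $u(t)$ and $u(t-h)$ therefore gives, for $t\ge h$,

$$
u(t)-u^h(t)=S_{t-h}\big(u(h)-\varphi\big)+\int_h^tS_{t-\tau}\big(H[u](\tau)-H[u^h](\tau)\big)\,d\tau .
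$$

Bound the first term by (4) and (8), and the second by (7). For $t\le h$, use (8) directly. We obtain

$$
\|u-u^h\|\le(1+4K)h^\theta+\tfrac12\|u-u^h\|,
$$

so $\|u-u^h\|\le(2+8K)h^\theta$. The lemma, applied to $u$ and $u^h$, gives the same bound for $m|s_i(t)-s_i(t-h)|$. This proves (b).

For (c), take $\gamma=1-3/q$ in (b). If $\varphi\in W^2_\infty$, take $\gamma=1$ and $K=\|\varphi''\|_\infty$. Then (2) says that the $s_i$ are Lipschitz and that $u_t$ is bounded. Hence $u_{xx}=u_t-H[u]$ is bounded too. ∎

**Remark (sharpness).** Let $1-3/q<\gamma<1$. Take transversal data with $\varphi(x)=\alpha+(x-b_1)-|x-b_1|^{1+\gamma}$ near $b_1$ and $\varphi$ smooth elsewhere. Then $\varphi\in W^{2-2/q}_q$, and Duhamel's formula gives

$$
u(b_1,t)=\alpha-ct^{(1+\gamma)/2}+O(t),\qquad c>0.
$$

Since $u(s_1(t),t)\ge\alpha$ and $u_x$ is bounded, $s_1(t)-b_1\ge c't^{(1+\gamma)/2}$ for small $t$, with $c'>0$. As $\gamma$ can be arbitrarily close to $1-3/q$, the exponent $1-\frac3{2q}$ cannot be increased.

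## 5. Proof of Theorem 2

Put $w=\beta-u$. By (3), a relay in $I$ that has switched to $-1$ stays there. Thus

$$
w_t-w_{xx}=1\quad\text{a.e. in }\{x\in I,\ r(x)\le t<T\}. \tag{9}
$$

### Step 1. Switching points are double zeros of $w$

The open set $\{w<0\}\cap(I\times(0,T))$ lies in the region (9), and $w\ge0$ at its boundary points with $t<T$. By the maximum principle, this set is empty. So $w\ge0$ on $I\times[0,T]$, and $w_x=0$ at every zero of $w$ there.

For $y\in(a,b)$ let

$$
R(y)=\lim_{\rho\to0}\ \sup_{|x-y|<\rho}r(x).
$$

This function is upper semicontinuous, and $0\le r\le R\le T$. Since $w$ vanishes on the graph of $r$ over $(a,b)$, by continuity it vanishes on the graph of $R$. Hence

$$
w(y,R(y))=w_x(y,R(y))=0\qquad(a<y<b). \tag{10}
$$

### Step 2. A parabola can touch the graph of $R$ only at its vertex

Fix a small $d>0$, put $B=T/d^2$, and let $y\in(a+d,b-d)$. On $[y-d,y+d]$, the function $R(x)-B(x-y)^2$ attains its maximum $A\ge0$ at some point $x^*$. Set

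$$
p(x)=A+B(x-y)^2,\qquad D=\{(x,t):p(x)<t<T\}.
$$

In $D$ we have $|x-y|<d$, and hence $t>p(x)\ge r(x)$. By (9), the function

$$
z=w-\frac{t-p(x)}{1+2B}
$$

solves $z_t-z_{xx}=0$ in $D$. On $\partial D\cap\{t<T\}$ we have $t=p(x)$, so $z=w\ge0$ there. Therefore $z\ge0$ on $\overline D$.

Suppose that $x^*\ne y$, and let $t^*=p(x^*)=R(x^*)\le T$. For $x$ between $y$ and $x^*$, the point $(x,t^*)$ lies in $\overline D$, so

$$
w(x,t^*)\ge\frac{p(x^*)-p(x)}{1+2B}\ge\frac{B\,|x^*-y|}{1+2B}\,|x-x^*| .
$$

This contradicts (10) at $x^*$. Hence $x^*=y$, which means that

$$
R(x)\le R(y)+B(x-y)^2\qquad(|x-y|\le d).
$$

### Step 3. Conclusion

Exchanging $x$ and $y$ gives $|R(x)-R(y)|\le B(x-y)^2$ whenever $x,y\in(a+d,b-d)$ and $|x-y|\le d$. Thus $R'=0$ on $(a+d,b-d)$. Since $d$ is arbitrary, $R$ equals a constant $t_0$ on $(a,b)$.

The supremum of $r$ over any nonempty open subinterval of $(a,b)$ is at most $t_0$, because $r\le R$. It is at least $t_0$ by the definition of $R$. So both one-sided upper limits of $r$ equal $t_0$ at every point. Finally, $u(y,t_0)=\beta$ by (10). ∎

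## References

1. D. E. Apushkinskaya, S. B. Tikhomirov, N. N. Uraltseva, *Properties of the phase boundary in the parabolic problem with hysteresis*, Zap. Nauchn. Sem. POMI **536** (2024), 26–53; arXiv:2411.17512. Theorem numbers refer to the arXiv version.
2. P. Gurevich, R. Shamin, S. Tikhomirov, *Reaction-diffusion equations with spatially distributed hysteresis*, SIAM J. Math. Anal. **45** (2013), 1328–1355.
3. P. Gurevich, S. Tikhomirov, *Uniqueness of transverse solutions for reaction-diffusion equations with spatially distributed hysteresis*, Nonlinear Anal. **75** (2012), 6610–6619.
4. P. Gurevich, S. Tikhomirov, *Systems of reaction-diffusion equations with spatially distributed hysteresis*, Math. Bohem. **139** (2014), 239–257; arXiv:1210.6252.
5. M. Curran, P. Gurevich, S. Tikhomirov, *Recent advances in reaction-diffusion equations with non-ideal relays*, in *Control of Self-Organizing Nonlinear Systems*, Springer, 2016, 211–234.
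6. D. E. Apushkinskaya, N. N. Uraltseva, *On regularity properties of solutions to the hysteresis-type problem*, Interfaces Free Bound. **17** (2015), 93–115.
7. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Uraltseva, *Linear and Quasi-linear Equations of Parabolic Type*, Transl. Math. Monographs 23, Amer. Math. Soc., 1968.
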